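\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\numberwithin{equation}{section}

\newcommand\inv{^{-1}}
\newcommand\setm{\smallsetminus}
\newcommand\rk{\operatorname{rk}}
\newcommand\id{\mathrm{id}}
\newcommand\GF{\mathrm{GF}}
\newcommand\fG{\mathfrak G}
\newcommand\cP{\mathcal P}
\newcommand\bbZ{\mathbb Z}
\newcommand\bfF{\mathbf F}
\newcommand\e{\mathbf b}
\newcommand\s{\sigma}
\renewcommand\S{\Sigma}

\begin{document}

\title[Gain Signed Graphs over Arbitrary Groups]{Matroids of Gain Signed Graphs\\ over Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Su, and Zaslavsky constructed a matroid from a signed graph with abelian gains and asked about nonabelian gains. For every signed graph with a half edge at each vertex and every group, finite or infinite, we decide whether neutral circuits can be defined so that their rank formula gives a matroid. Exactly four classes of groups occur: all groups, groups with a complete mapping, groups with an automorphism that moves every nontrivial conjugacy class, and abelian groups without involutions. For arbitrary signed graphs, under a solvability condition, we characterize the existence of nonabelian gains by four excluded minors, and we find all finite gain groups that permit gain switching.
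\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{gain graph} is a graph in which each directed edge carries an element of a group, the opposite direction carrying the inverse. Zaslavsky showed that the circles whose gains multiply to the identity determine a matroid, the lift matroid, whatever the group may be \cite{BG2}. For the additive group of a field this matroid describes an arrangement of hyperplanes $x_j-x_i=c$ \cite{BG4}.

To accommodate hyperplanes $x_j+x_i=c$ as well, Anderson, Su, and Zaslavsky placed gains on a signed graph $\S$ \cite{ASZ}. They gave a formula for the gain of a circuit of the frame matroid $\bfF(\S)$ and called the circuit neutral if its gain is zero. Their main theorem \cite[Theorems 4.2 and 11.1]{ASZ} is that
\begin{equation}\label{E:rank}
\rk(S)=n-b_\S(S)+\delta(S)
\end{equation}
is a matroid rank function. Here $n-b_\S(S)$ is the rank in $\bfF(\S)$, and $\delta(S)$ is $0$ if every circuit in $S$ is neutral and $1$ otherwise. Their gain group is abelian. (It must also be free of involutions; see Example \ref{X:torsion}.) They left the nonabelian case as an open problem.

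Two lines of work bear on that problem. Walsh \cite{Walsh} constructed lifts of frame matroids from gain graphs over Frobenius groups and their infinite analogs; generalized dihedral groups give the matroids of \cite{ASZ}. He proved that, for complete gain graphs over a finite group, the Frobenius property is necessary. Earlier, Mat\'u\v s \cite{Matus} and Mat\'u\v s and Ben-Efraim \cite{MB} had found the groups that underlie representations by partitions of the non-Fano matroid and of Dowling geometries. These results show that one cannot expect a finite nonabelian group to serve for all signed graphs at once. They do not tell which groups serve for a given signed graph. That is the natural question for an arrangement, where the signed graph prescribes the directions of the hyperplanes and the gains prescribe their translates.

We answer it without committing to any formula for the gain of a handcuff. A \emph{rule} (Definition \ref{D:rule}) is any way of declaring circuits neutral that makes \eqref{E:rank} a matroid rank function and that uses the group multiplication on the simplest circuits. Call $\S$ \emph{twisted} if it has $-K_4$ or $\pm K_3$ as a link minor. Our main result, Theorem \ref{T:main}, is that when $\S$ has a half edge at every vertex, the groups that have a rule on $\S$ are exactly the following.
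\begin{center}\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|p{.4\textwidth}|p{.4\textwidth}}
Type & Signed graph & Groups\\ \hline
0 & It has no negative circle. & All groups.\\
1 & It has negative circles, and in each block they have a common vertex. & Infinite groups, and finite groups with trivial or noncyclic Sylow $2$-subgroups.\\
2 & It is not of type 0 or 1, and it is not twisted. & Groups with an automorphism that moves every nontrivial conjugacy class.\\
3 & It is twisted. & Abelian groups without involutions.
\end{tabular}
\end{center}
Thus the rank theorem of \cite{ASZ} extends to nonabelian gains on every untwisted signed graph. In types 1 and 2 the groups need not be Frobenius kernels; type 1 admits every nonabelian simple group. On a twisted block with all its half edges, the rule of \cite{ASZ} is the only one with a finite group (Corollary \ref{C:unique}).

When half edges are missing we require that any one gain on a circuit can be solved for, in order to exclude degenerate rules. Then $\S$ has a nonabelian gain group if and only if $\bfF(\S)$ has no minor $F_7^-$, $(F_7^-)^*$, $M^*(K_5)$, or $M^*(K_{3,3})$ (Theorem \ref{T:excluded}). If one also wants gain switching, as in \cite{ASZ}, we list the finite gain groups of every connected signed graph (Theorem \ref{T:switching}). What remains undecided is stated at the end of the paper.

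\emph{Terminological note.} We usually call the gain of an edge its \emph{label}, because a rule remains a rule when the gains of any one edge are renamed by an arbitrary permutation of the group.

\section{Technical introduction}\label{sec:tech}

Throughout, $\S$ is a finite signed graph with vertex set $V$, edge set $E$, and signature $\s$; we put $n:=|V|$; and $\fG$ is a group. We follow \cite{ASZ, SG} for signed graphs and \cite{Oxley} for matroids. The terms we use most are these.

\begin{enumerate}[\qquad]
\item \emph{Negative figure}: a negative circle or a half edge.
\item \emph{Sign circuit}: a circuit of $\bfF(\S)$. It is a positive circle or a \emph{handcuff}, that is, two negative figures that share exactly one vertex or are disjoint and joined by a minimal path.
\item \emph{Independent}: independent in the frame matroid.
\item $b_\S(S)$: the number of components of $(V,S)$ with no negative figure.
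\item \emph{Full}: having a half edge $h_v$ at every vertex $v$.
\item \emph{Block}: a block of the graph formed by the links.
\item \emph{Balancing vertex} of a subgraph: a vertex on all its negative circles.
\item \emph{Sharply transitive} set of permutations: for all $x,y$, exactly one member takes $x$ to $y$. A sharply transitive group is \emph{regular}.
\end{enumerate}

\subsection{Signed graphs}\label{sec:sg}\

We assume that the edges of $\S$ are links and half edges and that $\bfF(\S)$ is simple. Thus a positive circle has at least three edges. Nothing essential is lost: in the frame matroid a negative loop acts as a half edge, positive loops and loose edges have rank $0$, and repeated edges return when we add gains. The matroid $\bfF(\S)$ is ternary, and its minors are the frame matroids of the minors of $\S$ \cite{SG}.

A \emph{link minor} is obtained from a subgraph by contracting a forest, after switching the forest to be all positive. Each of its circles extends uniquely through the forest to a circle of $\S$ with the same sign. We call $\S$ \emph{twisted} if, up to switching, it has as a link minor the all-negative complete graph $-K_4$ or the triangle $\pm K_3$ with every edge doubled in both signs. Both graphs are $2$-connected and neither has a balancing vertex, so the minor comes from a block with no balancing vertex. Hence every $\S$ has exactly one of four \emph{types}.
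\begin{enumerate}[\qquad]
\item \emph{Type 0}: there is no negative circle.
\item \emph{Type 1}: there is one, but every block has a balancing vertex.
\item \emph{Type 2}: some block has no balancing vertex, but $\S$ is not twisted.
\item \emph{Type 3}: $\S$ is twisted.
\end{enumerate}

\begin{thm}[Gerards \cite{Gerards}]\label{T:gerards}
If $\S$ is not twisted, there is an integer function $\omega$ on directed links, negated by reversing direction, whose sum around each positive circle is $0$ and around each negative circle is $\pm1$.
\end{thm}

This is Gerards' theorem on orientations of discrepancy $1$, applied to the graph in which each positive link is subdivided once. An example is a graph drawn on a cylinder whose negative circles are the noncontractible ones; there $\omega$ counts winding.

Call a connected signed graph \emph{unimodular} if it has neither two vertex-disjoint negative circles, nor both a negative circle and a half edge. Then each minimal dependency among the columns of its incidence matrix can be written with coefficients $\pm1$, so its frame matroid is regular.

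The next two lemmas belong to the theory of binary and quaternary signed-graphic matroids \cite{Slilaty, SQ}. We prove them in the form we need. The use of vertex cocircuits as rows is taken from \cite{GGW}.

\begin{lem}\label{L:block}
Let $B$ be a block with no balancing vertex.
\begin{enumerate}[{\rm(a)}]
\item If $B$ is not twisted, it has two vertex-disjoint negative circles.
\item If $B$ is twisted and has two vertex-disjoint negative circles, then $\bfF(B)$ is not representable over $\GF(4)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ have $m$ vertices, so $\bfF(B)$ has rank $m$. Each $B\setm v$ is connected and has a negative circle, so the links at $v$ form a cocircuit. Thus the row space of any matrix $A$ representing $\bfF(B)$ contains a vector $r_v$, unique up to scaling, whose support is that set. Let $R$ be the matrix with rows $r_v$. The \emph{ratio} of a directed circle is the product of $-r_u(e)/r_v(e)$ over its edges, where $e$ runs from $u$ to $v$. Ratios are unchanged by row operations and column scaling in $A$. A circle is dependent in $R$ exactly when its ratio is $1$. In particular, positive circles have ratio $1$.

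(a) Take $\omega$ from Theorem \ref{T:gerards}. Let $\e_v$ be the unit vector of $v$. The real matrix with column $\e_v-2^{\omega(e)}\e_u$ for a link $e$ from $u$ to $v$ represents $\bfF(B)$ \cite{BG4} and gives negative circles the ratio $2^{\pm1}$. The incidence matrix gives them the ratio $-1$. A binary matroid cannot have two inequivalent real representations \cite[Chapter 6]{Oxley}, so $B$ is not unimodular.

(b) Suppose $A$ is over $\GF(4)$. In $-K_4$, twice a directed triangle is the sum of the three quadrilaterals, suitably directed. In $\pm K_3$, twice a digon is a signed sum of the four positive triangles. Hence some negative circle of $B$ has a ratio whose square is $1$, so the ratio is $1$. That circle is dependent in $R$ but not in $A$, so $R$ has rank less than $m$. A spanning tree shows that the rank is $m-1$. Every circle is then dependent in $R$, for an independent one would extend to $m$ independent columns. Two disjoint negative circles therefore have nullity $2$ in $R$ and at least $1$ in $A$. But their union is independent in $\bfF(B)$.
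\end{proof}

\begin{lem}\label{L:nonfano}
If $\S$ is connected and twisted but not unimodular, then $\bfF(\S)$ has $F_7^-$ or $(F_7^-)^*$ as a minor.
\end{lem}

\begin{proof}
Adding one half edge or negative loop to $\pm K_3$ gives the frame matroid $F_7^-$, and adding one to $-K_4$ gives $(F_7^-)^*$. Let $B$ be a twisted block. If $\S$ has a half edge, or a negative circle in another block, we obtain one of these two graphs by contraction.

Otherwise Lemma \ref{L:block}(b) applies. The ternary excluded minors for $\GF(4)$ are $F_7^-$, $(F_7^-)^*$, and $P_8$ \cite{GGK}, so it suffices to show that $P_8$ is not the frame matroid of a signed graph. It is connected, of rank $4$, with eight elements and no circuit or cocircuit of fewer than four. The signed graph would have four vertices, each meeting at least four edges, so it would be $4$-regular with eight links. It would contain a digon, and no digon could lie in a triangle, as there is no positive triangle. This forces it to be $\pm C_4$. Contracting one link then gives $F_7^-$, which is not a minor of $P_8$.
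\end{proof}

\subsection{Groups}\label{sec:groups}\

A \emph{complete mapping} of $\fG$ is a permutation $\mu$ such that $x\mapsto x\mu(x)$ is also a permutation. Every infinite group has one \cite{Bateman}. A finite group has one if and only if its Sylow $2$-subgroups are trivial or noncyclic; this is the Hall--Paige conjecture, proved by Wilcox, Evans, and Bray \cite{HP, Wilcox, Evans, Bray}.

An automorphism $\alpha$ is \emph{class-moving} if $\alpha(k)$ is conjugate to $k$ only when $k=1$. In a semidirect product $\fG\rtimes\langle s\rangle$ with $sks\inv=\alpha(k)$, this says that no nonidentity element of $\fG$ commutes with an element of the coset $\fG s$. For finite $\fG$ it is the same as being fixed-point-free, because if $s$ has trivial centralizer in $\fG$ then its conjugates fill $\fG s$.

The four classes of groups in the introduction decrease strictly. The group $\bbZ_2$ has no complete mapping. The group $A_5$ has one, but every automorphism fixes its class of involutions. Finally, let
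$$
\fG_{147}:=\bbZ_7^2\rtimes\langle c\rangle, \quad\text{where $c$ has order $3$ and acts by } (x,y)\mapsto(2x,4y).
$$
It has the fixed-point-free automorphism $(x,y)\mapsto(-y,x)$, $c\mapsto c\inv$. It is not nilpotent, so it is not even a Frobenius kernel \cite{Thompson}.

\subsection{Rules}\label{sec:rules}\

A \emph{labelled edge} is a pair $(e,g)\in E\times\fG$, regarded as a copy of $e$ with gain $g$. A \emph{gain signed graph over $\S$} is a finite set $S$ of labelled edges. Its sign circuits are labelled sign circuits of $\S$, and pairs of distinct copies of one edge.

Suppose some labelled sign circuits of $\S$ are declared \emph{neutral}; pairs of copies never are. We call $S$ \emph{hyperbalanced}, and put $\delta(S)=0$, if all its sign circuits are neutral. Otherwise $\delta(S)=1$. Independent sets are hyperbalanced, and so are subsets of hyperbalanced sets.

\begin{defn}[Rule]\label{D:rule}
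The declaration is a \emph{$\fG$-rule} on $\S$ if it has two properties.
\begin{enumerate}[\quad({G}1)]
\item If $C$ is a positive circle, or a link together with half edges at both ends, then there are an ordering $e_1,\ldots,e_k$ of $C$ and permutations $f_1,\ldots,f_k$ of $\fG$ such that the labelling $e_i\mapsto g_i$ is neutral exactly when
\begin{equation}\label{E:product}
f_1(g_1)f_2(g_2)\cdots f_k(g_k)=1.
\end{equation}
\item Formula \eqref{E:rank} is a matroid rank function on every gain signed graph over $\S$.
\end{enumerate}
\end{defn}

The ordering and permutations may depend on $C$. Thus (G1) holds for any multiplicative version of the formulas in \cite{ASZ}, in whatever order the factors are taken. It says nothing about the other handcuffs.

The next lemma is a form of Crapo's correspondence between elementary lifts and linear classes \cite{Crapo}.

\begin{lem}\label{L:closure}
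Property {\rm(G2)} is equivalent to the following.
\begin{enumerate}[\qquad\quad]
\item[\rm(G2$'$)] If $S$ is hyperbalanced and contains all but one edge of a neutral sign circuit $C$, then $S\cup C$ is hyperbalanced.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (G2) and let $e$ be the missing edge. Since $\rk C=\rk(C\setm e)$, we have $\rk(S\cup e)=\rk S$, so $\delta(S\cup e)=0$.

Assume (G2$'$). Both $n-b_\S$ and $\delta$ vanish on the empty set and increase by $0$ or $1$ when an edge is added. They cannot both increase, since $\delta$ increases only when the edge completes a sign circuit. It remains to show that $\rk(S\cup e)=\rk(S\cup f)=\rk S$, for $e,f\notin S$, implies $\rk(S\cup\{e,f\})=\rk S$. The frame rank does not increase, so we may assume $\delta(S)=0$. Then $S\cup e$ is hyperbalanced and $f$ lies in a neutral sign circuit in $S\cup f$. By (G2$'$), $\delta(S\cup\{e,f\})=0$.
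\end{proof}

We often use the following consequence, which we call \emph{uniqueness}: two neutral labellings of a sign circuit cannot differ on exactly one edge. Indeed, their union would be hyperbalanced and would contain a pair of copies.

A rule is \emph{Latin} if, for every sign circuit $C$ of $\S$ and every $e\in C$, each labelling of $C\setm e$ extends to a neutral labelling of $C$. A rule \emph{has switching} if for each edge end $(v,e)$ there is a regular action of $\fG$ on the labels of $e$, the two actions on each link commute, and acting by one group element at all the ends at one vertex preserves neutrality. Neither property is assumed unless we say so.

\section{The potential model}\label{sec:potential}

We replace the linear equation of an edge by a permutation. Let $X$ be a nonempty set. Assign a point of $X$ to each labelled half edge, and a permutation $T_{e,g}$ of $X$ to each labelled link $(e,g)$ directed from $u$ to $v$; the opposite direction gets the inverse. A function $\theta:V\to X$ \emph{satisfies} that link if $\theta(v)=T_{e,g}\theta(u)$, and it satisfies a labelled half edge at $v$ if $\theta(v)$ is the assigned point. A \emph{potential} for $S$ is a function that satisfies all of $S$. The \emph{holonomy} of a labelled circle is the composite of its permutations. It is determined up to conjugation and inversion.

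\begin{thm}\label{T:potential}
Suppose that
\begin{enumerate}[{\rm\quad(P1)}]
\item no function satisfies two copies of one edge;
\item the holonomy of each labelled positive circle is the identity or has no fixed point;
\item the holonomy of each labelled negative circle has exactly one fixed point.
\end{enumerate}
Declare a labelled sign circuit neutral if it has a potential. Then a set is hyperbalanced if and only if it has a potential, and {\rm(G2)} holds.
\end{thm}

\begin{proof}
First, if $C$ is neutral and $e\in C$, then every potential for $C\setm e$ satisfies $e$. For a positive circle this follows from (P2). For a handcuff, each component of $(V(C),C\setm e)$ contains a negative figure, so by (P3) all potentials for $C\setm e$ agree on $V(C)$; and one of them satisfies $e$.

A set with a potential is hyperbalanced, by (P1). Conversely, let $S$ be hyperbalanced and let $I$ be a maximal independent subset. Each component of $I$ is a tree or a negative figure with trees attached, so $I$ has a potential. Every other edge of $S$ forms a neutral sign circuit with part of $I$, so the potential satisfies it too.

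Property (G2$'$) now follows from the first paragraph.
\end{proof}

Three constructions fit this model. In the last two we use a semidirect product, as Walsh does \cite{Walsh}, but we place no condition on the powers of the automorphism.

\begin{prop}\label{P:construct}
The signed graph $\S$ has a $\fG$-rule in each of these cases.
\begin{enumerate}[{\rm(a)}]
\item $\S$ has type $0$; or it has type $1$ and $\fG$ has a complete mapping.
\item $\S$ is not twisted and $\fG$ has a class-moving automorphism.
\item $\fG$ is abelian without involutions.
\end{enumerate}
In type $0$ and in {\rm(b)} and {\rm(c)} the rule has switching. It is Latin in {\rm(a)}, in {\rm(b)} if $\fG$ is finite, and in {\rm(c)} if doubling is a bijection of $\fG$.
\end{prop}

\begin{proof}
(a) Let $X=\fG$ and assign the point $g$ to $(h_v,g)$. Conditions (P2) and (P3) concern one block at a time, so we may switch signs in each block separately. Make a block all positive if it has no negative circle. Otherwise choose a balancing vertex $v$, switch so that every negative link of the block is at $v$, and direct those links away from $v$. In type 1 let $\pi(x):=\mu(x)\inv$ for a complete mapping $\mu$. Put
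$$
T_{e,g}(x):=\begin{cases} gx &\text{if $e$ is positive,}\\ g\pi(x) &\text{if $e$ is negative.}\end{cases}
$$
Then (P1) holds, and so does (G1) for a link with its half edges.

Write $\lambda_w$ for left translation by $w$. A positive circle has no negative link or two, so its holonomy is $\lambda_w$ or $\pi\inv\lambda_w\pi$, where $w$ is a product of its labels, some of them inverted. This gives (P2) and (G1). A negative circle, read from $v$ along its negative link, has holonomy of the form $\lambda_w\pi$. This fixes $x$ exactly when $w=x\mu(x)$, which gives (P3). In type 0, ordinary switching of gain graphs preserves the existence of potentials.

(b) Take $\omega$ from Theorem \ref{T:gerards}. Form $\fG\rtimes\langle s\rangle$, where $s$ has infinite order and acts as the class-moving automorphism $\alpha$. This group acts by conjugation on $X:=\fG s$, and $\fG$ acts freely. Let $T_{e,g}$ be conjugation by $gs^{\omega(e)}$ and assign the point $gsg\inv$ to $(h_v,g)$.

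Freeness gives (P1). It also shows that a link with label $g$, from a half edge with label $x$ to one with label $y$, forms a neutral circuit exactly when $g\alpha^{\omega(e)}(x)=y$. The holonomy of a positive circle is conjugation by an element of $\fG$ of the form $\prod_i\alpha^{j_i}(g_i^{\pm1})$, where the $g_i$ are its labels. This gives (P2) and (G1). The holonomy of a negative circle, in one of its directions, is conjugation by some $t\in X$. It fixes $t$. If it fixes $t'\in X$, then $t't\inv\in\fG$ commutes with $t$, so $t'=t$. This gives (P3).

To switch by $k$ at $v$, multiply $gs^{\omega(e)}$ on the left by $k$ if $e$ enters $v$ and on the right by $k\inv$ if it leaves $v$, and multiply the label of $h_v$ on the left by $k$. A potential is carried along by conjugating $\theta(v)$ by $k$.

(c) Inversion is a class-moving automorphism. Repeat (b) with $s$ of order $2$, taking $\omega(e)=0$ for positive links and $1$ for negative links.

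Finally, if $\fG$ is transitive on $X$, then each $\theta$ satisfies some copy of each edge. Since a labelling of $C\setm e$ has a potential, the rule is Latin. Transitivity is clear in (a), follows from freeness if $\fG$ is finite, and in (c) is equivalent to surjectivity of doubling.
\end{proof}

In (c), write $\fG$ additively and $\theta(v)=x_vs$. The equations of the edges become $x_v-\s(e)x_u=2g$ and $x_v=2g$. Eliminating the variables along a sign circuit gives the neutrality conditions of \cite[Proposition 2.8]{ASZ}, so this is the rule of Anderson, Su, and Zaslavsky.

\begin{exam}[Involutions]\label{X:torsion}
Theorem 11.1 of \cite{ASZ} is stated for all abelian groups, but the restriction in (c), which Walsh also makes, is needed. Take a negative digon with gains $0$, and at one of its vertices two half edges whose gains are $0$ and an involution. A half edge has multiplier $2$ in a handcuff with a circle, so both such handcuffs have gain $0$. The pair of half edges does not. This violates (G2$'$).
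\end{exam}

\section{Gain groups: full signed graphs}\label{sec:full}

Now let $\S$ be full and suppose we have an arbitrary $\fG$-rule. We recover permutations from it by reading each link as a map between the labels of its half edges. The same device is used for representations of Dowling geometries in \cite{MB, KY}.

For a link $e$ from $u$ to $v$, define $T_{e,g}(x)=y$ to mean that the sign circuit $\{(h_u,x),(e,g),(h_v,y)\}$ is neutral. Let $\cP_e:=\{T_{e,g}:g\in\fG\}$. By (G1), $\cP_e=\beta H\gamma$, where $\beta,\gamma$ are permutations of $\fG$ and $H$ is the group of left or of right translations; and distinct labels give distinct members. Thus $\cP_e$ is sharply transitive, and
\begin{equation}\label{E:coset}
\cP_e=TH_{e,u}=H_{e,v}T \quad\text{for every } T\in\cP_e,
\end{equation}
where $H_{e,u}:=\gamma\inv H\gamma$ and $H_{e,v}:=\beta H\beta\inv$ are regular groups isomorphic to $\fG$.

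Assign the point $g$ to $(h_v,g)$, so that potentials and holonomy are defined. A set with a potential $\theta$ is hyperbalanced: begin with the independent set of all $(h_v,\theta(v))$ and add the links one at a time by (G2$'$).

\begin{lem}\label{L:holonomy}
A labelled positive circle is neutral if and only if its holonomy is the identity. The holonomy of a labelled negative circle has at most one fixed point.
\end{lem}

\begin{proof}
Read the circle $C$ from $v$ and let $e$ be its last link. Suppose $C$ is positive. If the holonomy is the identity, $C$ has a potential and is neutral. Conversely, let $C$ be neutral and $x\in\fG$. Choose a potential $\theta$ for $C\setm e$ with $\theta(v)=x$. It satisfies one copy of $e$, and that copy makes a neutral circle with $C\setm e$. By uniqueness it is the copy in $C$, so the holonomy fixes $x$.

If $C$ is negative and its holonomy fixes $x$, then the sign circuit $C\cup\{(h_v,x)\}$ has a potential and is neutral. By uniqueness there is at most one such $x$.
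\end{proof}

\begin{lem}\label{L:affine}
Let $B$ be a block with no balancing vertex. The labels can be renamed so that $T_{e,g}(x)=g\alpha_e(x)$ for each link $e$ of $B$ in a chosen direction, where $\alpha_e$ is an automorphism of $\fG$. The automorphisms on any one forest can be prescribed arbitrarily.
\end{lem}

\begin{proof}
Suppose $e$ and $f$ are consecutive links of a directed positive circle, meeting at $v$. Fix labels on all the other links but one. Any labels on $e$ and $f$ can be completed to a neutral labelling by means of the remaining link. By Lemma \ref{L:holonomy}, all the products in $\cP_f\cP_e$ therefore lie in one sharply transitive set. For $T\in\cP_e$ and $T'\in\cP_f$, its subsets $T'\cP_e=T'H_{e,v}T$ and $\cP_fT=T'H_{f,v}T$ are sharply transitive, so they are equal. Thus $H_{e,v}=H_{f,v}$.

We claim that $H_{e,v}$ is the same for all links of $B$ at $v$. If not, those links can be divided into two nonempty classes so that no positive circle uses one from each. Split $v$ into $v_1$ and $v_2$ accordingly, and take a negative circle $C$ in $B\setm v$. No single vertex separates $\{v_1,v_2\}$ from $C$: neither $v_i$ does, since $B\setm v$ is connected, and no other vertex $w$ does, since $B\setm w$ is connected. By Menger's theorem there are disjoint paths from $v_1$ and $v_2$ to $C$. With the two arcs of $C$ they form two circles of $B$ with opposite signs. The positive one is a contradiction.

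Rename the labels of each $h_v$ so that the common group at $v$ consists of the left translations. By \eqref{E:coset}, each $T\in\cP_e$ normalizes that group, so $T(x)=g\alpha(x)$ for an automorphism $\alpha$; and $\cP_e$ consists of all such maps with the same $\alpha$. Rename the labels of $e$ to match. We may still apply an automorphism to the labels of each $h_v$, which proves the last assertion.
\end{proof}

\begin{thm}[Gain Groups of a Full Signed Graph]\label{T:main}
Let $\S$ be a full signed graph and $\fG$ any group. There is a $\fG$-rule on $\S$ if and only if one of the following holds.
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{-1}
\item $\S$ has type $0$.
\item $\S$ has type $1$ and $\fG$ has a complete mapping.
\item $\S$ has type $2$ and $\fG$ has a class-moving automorphism.
\item $\S$ has type $3$ and $\fG$ is abelian without involutions.
\end{enumerate}
\end{thm}

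\begin{proof}
Sufficiency is Proposition \ref{P:construct}. Suppose there is a rule.

\emph{Type 1.} We may assume $\fG$ is finite. Take a negative circle beginning with a link $e$ at $v$ and fix the labels of its other links. As the label of $e$ varies, the holonomy runs through a coset $\pi H_{e,v}$. Rename the labels of $h_v$ so that $H_{e,v}$ consists of the left translations. The permutation $\pi\lambda_g$ fixes $\pi(y)$ exactly when $g=y\pi(y)\inv$. By Lemma \ref{L:holonomy} the map $y\mapsto y\pi(y)\inv$ is injective, so $y\mapsto\pi(y)\inv$ is a complete mapping.

In the other two types we apply Lemma \ref{L:affine} to a block and work in a link minor of it. We name a label by its permutation. We choose a spanning tree of the minor and arrange that $\alpha_e=\id$ on that tree and on the contracted forest. The forest always has identity labels and is tacitly included in every edge set, so it does not affect holonomies.

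\emph{Type 2.} By Lemma \ref{L:block}(a), a block with no balancing vertex contains two disjoint negative circles. They are joined by two disjoint paths. Hence there is a link minor consisting, in cyclic order, of a negative digon $\{a,a'\}$, a link $p$, a negative digon $\{b,b'\}$, and a link $q$. Direct all the links in that order and choose the notation so that the circles $apbq$ and $a'pb'q$ are positive. The tree is $\{a,p,b\}$.

Let $\alpha=\alpha_{a'}$ and suppose $g\alpha(k)g\inv=k$. Then $t:=\lambda_g\alpha\in\cP_{a'}$ commutes with $\lambda_k$. For $j=1$ or $k$, label $a$ and $b$ by the identity, $a'$ by $t$, and $p$ by $\lambda_j$. These edges are independent. Label $q$ to make $apbq$ neutral and then $b'$ to make $a'pb'q$ neutral. The labels are $\lambda_j\inv$ and $\lambda_jt\inv\lambda_j\inv=t\inv$. By (G2$'$) the whole set is hyperbalanced, so the handcuff on $a,a',p,b,b'$ is neutral. Its labellings for $j=1$ and $j=k$ can differ only on $p$. By uniqueness $k=1$, so $\alpha$ is class-moving.

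\emph{Type 3.} Suppose first that the minor is $-K_4$, with vertices $0,1,2,3$. Take the star at $0$ as the tree, with identity labels, and give the link $12$ any label $t$. Label $23$ by $t\inv$ to make the circle $0123$ neutral, and then $31$ by $t$ to make $0231$ neutral. By (G2$'$) the result is hyperbalanced. Hence $0312$ is neutral; that is, $t^2=\id$.

If the minor is $\pm K_3$, take the tree $\{+12,+23\}$ with identity labels and give $-12$ any label $t$. By three neutral triangles we add $+13$ with the identity label, then $-13$ with label $t$, then $-23$ with label $t$. The fourth positive triangle $\{-12,-23,+13\}$ must be neutral, so again $t^2=\id$.

In either case there is an automorphism $\alpha$ such that $(\lambda_g\alpha)^2=\id$ for all $g$. Evaluating at $1$ gives $\alpha(g)=g\inv$, so $\fG$ is abelian. Moreover, $\alpha$ is the holonomy of a labelled negative circle, namely $012$ or $\{+12,-12\}$. By Lemma \ref{L:holonomy} it fixes only $1$, so $\fG$ has no involution.
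\end{proof}

\begin{cor}\label{C:unique}
Suppose $\S$ is full, connected, and twisted and has only one block, and $\fG$ is finite. Then every $\fG$-rule on $\S$ is the rule of \cite{ASZ}, up to renaming the labels of each edge.
\end{cor}

\begin{proof}
The group is abelian of odd order; write it additively. By the preceding proof, the automorphisms around some negative circle compose to $-1$. We can therefore arrange that $\alpha_e=\s(e)$ on that circle. Build the block from the circle by adding ears. Using the interior vertices of an ear, arrange that $\alpha_e=\s(e)$ on all but one of its links. The graph already built has paths of both signs between the ends of the ear, so the ear lies in a positive circle. By Lemma \ref{L:holonomy}, $\alpha_e=\s(e)$ on the last link as well.

Thus $T_{e,g}(x)=\s(e)x+g$ for every link, and every independent set has a potential. If $C$ is a neutral sign circuit and $e\in C$, a potential for $C\setm e$ satisfies one copy of $e$, which by uniqueness is the copy in $C$. So a sign circuit is neutral exactly when its equations $x_v-\s(e)x_u=g$ and $x_v=g$ are solvable. As doubling is bijective, this is the rule of \cite{ASZ}.
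\end{proof}

\section{Minors}\label{sec:minors}

If $\S$ is not full, a rule can be degenerate. For instance, if there is just one half edge, every circuit through it could be declared non-neutral. From now on we exclude this by considering Latin rules.

\subsection{Codes}\

A \emph{code} for a matroid $N$ is a set of labellings $E(N)\to\fG$, called \emph{codewords}, such that every labelling of an independent set extends to a codeword, and all its extensions agree on the closure of that set. For a finite alphabet this is an almost affine code \cite{SA}, or a representation by partitions \cite{Matus}. A labelling of a circuit is \emph{neutral} if it extends to a codeword.

The hyperbalanced labellings of $E$ under a Latin rule form a code for $\bfF(\S)$ with the same neutral circuits. Indeed, given labels on a basis, we label each other edge so that its fundamental circuit is neutral and apply (G2$'$); agreement on closures is uniqueness. Conversely, the neutral circuits of a code for $\bfF(\S)$ satisfy (G2), by the proof of Theorem \ref{T:potential} with codewords in place of potentials.

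A code for $N$ gives one for any minor $N/A\setm D$ with $A$ independent: fix the labels on $A$ and forget those on $A\cup D$. If $C$ and $C\setm A$ are circuits of $N$ and of the minor, respectively, and $C$ has a product formula \eqref{E:product}, then so does $C\setm A$, since the constant factors can be absorbed into the permutations.

\subsection{Thetas}\

A \emph{theta} in $N$ consists of three disjoint nonempty \emph{parts} $P,Q,R$ whose pairwise unions are circuits and whose union has nullity $2$. For graphs, the idea of the next lemma is in Zaslavsky's work on biased expansions \cite{AMQ}.

\begin{lem}\label{L:theta}
Given a code and a theta $P,Q,R$, suppose two labellings $x,x'$ of $P$ have a common neutral completion in $P\cup Q$ or in $P\cup R$. Then they have the same neutral completions in both circuits.
\end{lem}

\begin{proof}
Let $x,y,z$ label $P,Q,R$. If two of $xy$, $xz$, $yz$ are neutral, so is the third. For instance, if $xy$ and $xz$ are neutral, omit one element of $Q$ and one of $R$ to get an independent set; a codeword that agrees with $xyz$ there agrees with all of it.

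Now suppose $xy$ and $x'y$ are neutral. For any $z$, each of $xz$ and $x'z$ is neutral exactly when $yz$ is. So $x$ and $x'$ have the same completions in $P\cup R$, and there is at least one. Interchange $Q$ and $R$ to finish.
\end{proof}

In this situation we write $x\equiv x'$. Suppose $P=\{a,b\}$. For labels $y,y'$ of $b$ there is a unique permutation $\kappa_{y,y'}$ of the labels of $a$ such that
$$
(x,y)\equiv(\kappa_{y,y'}x,\,y') \quad\text{for all } x.
$$
Let $H(a,b)$ be the set of all $\kappa_{y,y'}$; the theta will be clear from the context. For fixed $x$ and $y$ the map $y'\mapsto\kappa_{y,y'}x$ is a bijection, so $H(a,b)$ is transitive.

\begin{lem}\label{L:moves}
These sets of permutations have the following properties.
\begin{enumerate}[{\rm(1)}]
\item If $P\cup Q$ or $P\cup R$ has a product formula \eqref{E:product}, then $H(a,b)$ is a regular group isomorphic to $\fG$.
\item If $\{a,b\}$ and $\{a,c\}$ are parts of two thetas that share a circuit $\{a,b,c,d\}$, then $H(a,b)$ and $H(a,c)$ commute elementwise.
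\item Three transitive sets of permutations that commute with one another elementwise are all equal to one regular abelian group.
\item If $H(a,b)$ is a regular abelian group and the labels of $a$ are identified with it, then the labels of $b$ can be renamed so that $(x,y)\equiv(x',y')$ means $x+y=x'+y'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix the labels on all but one of the other elements of the circuit, and rotate the product so that the free one comes last. Then $\equiv$ means equality of $f(x)f'(y)$, or of $f'(y)f(x)$, for certain permutations $f,f'$. So $H(a,b)$ is conjugate to the group of right or left translations.

(2) Let $\kappa=\kappa_{y,y'}\in H(a,b)$ and $\kappa'=\kappa_{z,z'}\in H(a,c)$. Given $x$, choose $w$ so that $(x,y,z,w)$ is neutral. Making the two replacements in either order shows that $(\kappa'\kappa x,y',z',w)$ and $(\kappa\kappa'x,y',z',w)$ are neutral. Hence $\kappa'\kappa x=\kappa\kappa'x$.

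(3) A permutation that commutes with a transitive set is determined by its value at one point. So the centralizer of one of the three sets, since it contains the other two, is regular and equal to each of them. The conclusion follows by symmetry.

(4) Fix a label $y_0$ of $b$. If $\kappa_{y_0,y}$ is translation by $t$, rename $y$ as $-t$.
\end{proof}

\subsection{Four matroids}\

The cases $M^*(K_{3,3})$ and $F_7^-$ below rest on ideas from the solution of the generalized bisymmetry equation \cite{ABH} and from \cite{Matus}, respectively. Lemma \ref{L:moves} lets us treat all four matroids alike.

\begin{prop}\label{P:four}
Suppose $\S$ has a Latin $\fG$-rule. If $\bfF(\S)$ has $M^*(K_5)$ or $M^*(K_{3,3})$ as a minor, then $\fG$ is abelian. If it has $F_7^-$ or $(F_7^-)^*$ as a minor, then $\fG$ is abelian and doubling is a bijection.
\end{prop}

\begin{proof}
Let $N$ be the minor. It inherits a code, and $N=\bfF(\S')$ for the corresponding minor $\S'$ of $\S$. There is a positive circle $C$ in $\S'$. Otherwise $N$ would be bicircular, hence transversal, whereas $N$ has an $M(K_4)$ minor and no transversal matroid does \cite{Oxley}. Since $C$ comes from a positive circle of $\S$, it has a product formula. Since $N$ is connected and not graphic, $\S'$ has $\rk N$ nonisolated vertices, so $|C|\leq\rk N$. By Lemma \ref{L:moves}(1), to prove that $\fG$ is abelian it suffices to find a theta having $C$ as a circuit, with a part $\{a,b\}\subset C$ for which $H(a,b)$ is abelian.

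In a cographic matroid, a partition of the vertices into three connected, pairwise adjacent sets gives a theta. Its parts consist of the edges between two of the sets.

\emph{Case 1: $N=M^*(K_5)$.} Consider the partitions $\{r\},\{u,v\},\{s,t\}$. Every pair of edges at $r$ is a part of such a theta, and these thetas share the star of $r$. By Lemma \ref{L:moves}(2, 3), $H(ru,rv)$ is abelian. Every circuit of $N$ is the cut around $\{r\}$ or around $\{u,v\}$ in one of these thetas, and it contains $\{ru,rv\}$.

\emph{Case 2: $N=M^*(K_{3,3})$.} Let the color classes be $\{u,u',u''\}$ and $\{v,v',v''\}$. As $|C|\leq4$, we may assume $C$ is the cut around $\{u\}$ or around $\{u,v\}$. Both are circuits of the theta given by $\{u\}$, $\{v\}$, and the remaining vertices, and both contain its part $\{uv',uv''\}$. The cut around $\{u,v\}$ belongs to two more thetas, given by the perfect matchings that contain $uv$. They have the parts $\{uv',u'v\}$ and $\{uv',u''v\}$. By Lemma \ref{L:moves}(2, 3), $H(uv',uv'')$ is abelian.

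For the other cases, let the three-point lines of $F_7^-$ be
$$
abp,\quad cdp,\quad adq,\quad bcq,\quad acr,\quad bdr.
$$
Note that in an abelian group the map
\begin{equation}\label{E:sums}
(x,y,z)\mapsto(x+y,\ x+z,\ y+z)
\end{equation}
is bijective only if doubling is, because $(x+y)+(x+z)-(y+z)=2x$ puts it in triangular form. We denote the label of an element by the same letter as the element.

\emph{Case 3: $N=F_7^-$.} We may assume $C=\{a,b,p\}$. The theta $\{a,b\},\{c,d\},\{p\}$ and its two analogs share the circuit $\{a,b,c,d\}$. So $H(a,b)=H(a,c)=H(a,d)$ is abelian and isomorphic to $\fG$. Rename the labels of $b,c,d$ by Lemma \ref{L:moves}(4). Then $a+b+c+d$ is constant on codewords, and $p,r,q$ are bijective functions of $a+b$, $a+c$, $a+d$, respectively. Thus $q$ is a bijective function of $b+c$. Both $\{a,b,c\}$ and $\{p,q,r\}$ are bases, so \eqref{E:sums} is bijective.

\emph{Case 4: $N=(F_7^-)^*$.} The four-element circuits are the complements of the lines, so we may assume $C=\{a,b,q,r\}$. The thetas
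$$
\{a,p\},\{c,q\},\{d,r\};\qquad \{a,q\},\{b,r\},\{c,p\};\qquad \{a,r\},\{b,q\},\{d,p\}
$$
share in pairs the circuits $\{a,b,q,r\}$, $\{a,c,p,q\}$, and $\{a,d,p,r\}$. So $H(a,p)=H(a,q)=H(a,r)$ is abelian and isomorphic to $\fG$. Rename the labels of $p,q,r$ by Lemma \ref{L:moves}(4). The three circuits show that $b,c,d$ are bijective functions of $a+q+r$, $a+p+q$, $a+p+r$, respectively. Both $\{a,p,q,r\}$ and $\{a,b,c,d\}$ are bases, so again \eqref{E:sums} is bijective.
\end{proof}

\section{Gain groups: arbitrary signed graphs}\label{sec:arbitrary}

Without half edges, two more constructions become useful.

\begin{lem}\label{L:regular}
If $\bfF(\S)$ is graphic, then $\S$ has a Latin $\fG$-rule for every group $\fG$. If $\S$ is connected and unimodular, it has a Latin $\fG$-rule with switching for every abelian group $\fG$.
\end{lem}

\begin{proof}
If $\bfF(\S)$ is the matroid of a graph $\Delta$, use the rule of Proposition \ref{P:construct}(a) on the all-positive graph $\Delta$. Every circuit has a product formula, and (G2) depends only on the matroid.

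In the unimodular case each sign circuit $C$ supports a vector $c_C$, with nonzero entries $\pm1$, in the kernel of the incidence matrix. Call $C$ neutral if $\sum_e c_C(e)g_e=0$. This is Latin and satisfies (G1), and the rows of the incidence matrix give the switchings. On a gain signed graph $S$, every integral kernel vector is an integral combination of the vectors of the fundamental circuits of a basis. So $S$ is hyperbalanced exactly when its labels annihilate its integral kernel. In (G2$'$), the integral kernel of $S\cup C$ is generated by that of $S$ together with $c_C$. Hence (G2$'$) holds.
\end{proof}

\subsection{Latin rules}\

\begin{thm}\label{T:twisted}
Let $\S$ be connected and twisted. The groups that have a Latin rule on $\S$ are: all groups, if $\bfF(\S)$ is graphic; the abelian groups, if it is regular but not graphic; and the abelian groups in which doubling is bijective, if it is not regular.
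\end{thm}

\begin{proof}
By Lemma \ref{L:nonfano}, either $\S$ is unimodular and $\bfF(\S)$ is regular, or $\bfF(\S)$ has $F_7^-$ or its dual as a minor and is not regular. By Tutte's theorem \cite{Oxley}, a regular matroid that is not graphic has $M^*(K_5)$ or $M^*(K_{3,3})$ as a minor. So necessity follows from Proposition \ref{P:four}. Sufficiency follows from Lemma \ref{L:regular} and Proposition \ref{P:construct}(c).
\end{proof}

\begin{thm}[Excluded Minors for Nonabelian Gains]\label{T:excluded}
For any signed graph $\S$ the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\S$ has a Latin rule over some nonabelian group.
\item $\bfF(\S)$ has no minor $F_7^-$, $(F_7^-)^*$, $M^*(K_5)$, or $M^*(K_{3,3})$.
\item Each component of $\S$ is untwisted or has a graphic frame matroid.
\item $\S$ has a Latin rule over every finite group that has a fixed-point-free automorphism.
\end{enumerate}
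\end{thm}

\begin{proof}
Proposition \ref{P:four} shows that (i) implies (ii). Given (ii), a twisted component is unimodular by Lemma \ref{L:nonfano}, so its matroid is regular, hence graphic by Tutte's theorem. That is (iii). Proposition \ref{P:construct}(b) and Lemma \ref{L:regular}, applied to each component, show that (iii) implies (iv); the rules combine because (G2$'$) concerns one component at a time. The group $\fG_{147}$ shows that (iv) implies (i).
\end{proof}

\subsection{Rules with switching}\

\begin{thm}[Gain Groups with Switching]\label{T:switching}
Let $\S$ be any connected signed graph. The finite groups that have a Latin rule with switching on $\S$ are exactly the following.
\begin{center}\rm\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|l|l}
& Unimodular & Not unimodular\\ \hline
Not twisted & all groups & those with a fixed-point-free automorphism\\
Twisted & abelian groups & abelian groups of odd order
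\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Proposition \ref{P:construct} and Lemma \ref{L:regular} supply the rules, except when $\S$ is unimodular and untwisted and has a negative circle. In that case there are no half edges and any two negative circles meet. If they all lie in one block, there is a balancing vertex by Lemma \ref{L:block}(a). If they lie in several blocks, those blocks meet pairwise, hence in one common vertex, and it is balancing. Switch signs so that all negative links are at the balancing vertex $v$. Split $v$ in two, one vertex taking its positive links and the other its negative links. The circles of the resulting graph $\Delta$ are exactly the sign circuits of $\S$. Use the rule of $\Delta$, and switch at $v$ by switching at both of its copies.

Now suppose we have a Latin rule with switching. Fix a label on a link $uv$. Because the two actions on it are regular and commute, the pairs of switchings at $u$ and $v$ that fix this label are the pairs $(k,\alpha(k))$ for an automorphism $\alpha$ of $\fG$.

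\emph{Suppose $\S$ is not unimodular.} Then some handcuff contains a negative circle $C$ whose vertices meet exactly one other edge end $(v,f)$ of the handcuff. Give the handcuff a neutral labelling and compose the automorphisms around $C$, starting at $v$. A fixed point $k$ of the composite gives a switching on $V(C)$ that fixes the labels of $C$ and acts by $k$ on the label of $f$. By uniqueness $k=1$. So the composite is fixed-point-free.

\emph{Suppose $\S$ is twisted.} Pass to the code of the link minor by fixing labels on the contracted forest. For each tree of the forest, the switchings that fix its labels form a group isomorphic to $\fG$. Thus the minor has switching.

In $-K_4$ the three perfect matchings form a theta. Let $a,p,b,q$ be a quadrilateral in cyclic order, and fix a label on $p$. Switch by $k$ at the common vertex of $a$ and $p$, and by $\alpha(k)$ at the other end of $p$ so as to restore its label. The label of $q$ is unaffected, so $(x,y)\equiv(k\cdot x,\alpha(k)\cdot y)$ for all labels $x,y$ of $a,b$. Hence $H(a,b)$ is the switching group of one end of $a$. Using $q$ in place of $p$, it is also the switching group of the other end. These groups commute, so $\fG$ is abelian.

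In $\pm K_3$ the thetas
$$
\{+12,+23\},\{-12,-23\},\{+13\} \quad\text{and}\quad \{+12,-23\},\{-12,+23\},\{-13\}
$$
share the circuit $\{\pm12,\pm23\}$. Computing in their triangles shows that $H(+12,+23)$ and $H(+12,-23)$ both equal the switching group of $+12$ at the vertex $2$. By Lemma \ref{L:moves}(2), $\fG$ is abelian.

Finally, if $\S$ is twisted and not unimodular, $\fG$ has odd order by Lemma \ref{L:nonfano} and Proposition \ref{P:four}.
\end{proof}

Two questions remain. We have proved Theorem \ref{T:switching} only for finite groups. And for a signed graph that is neither full nor twisted, we have not found the exact list of groups with a Latin rule when switching is not required. That list can be of a different nature from those above.

\begin{exam}
Let $\S$ be a path of three links, each doubled with both signs. Property (G1) is vacuous, and $\bfF(\S)$ is $U_{2,4}$ with two elements replaced by series pairs. A code for $\bfF(\S)$ gives one for its minor $U_{2,4}$. Conversely, a code for $U_{2,4}$ gives one for $\bfF(\S)$ if we multiply the two labels in each series pair. A code for $U_{2,4}$ is a pair of orthogonal Latin squares. Thus a finite group has a Latin rule on $\S$ exactly when its order is neither $2$ nor $6$ \cite{BSP}, regardless of its structure.
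\end{exam}

\end{document}
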